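\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmbis}{Theorem 1bis}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\HH}{\mathbb{H}_+}

\title{\large\textbf{THE MASS GAP OF CLASSICAL FERROMAGNETS\\
IN A MAGNETIC FIELD, WITHOUT CLUSTER EXPANSION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Fr\"ohlich and Rodr\'iguez that classical Lee-Yang ferromagnets in an external field $h$ have a strictly positive mass gap when $\Re h\neq0$. Their cluster expansion at large complex fields is replaced by an inequality at large \emph{real} fields, obtained by conditioning on a single spin. Apart from the Lee-Yang theorem, only textbook facts are used. The proof does not need the two auxiliary hypotheses on the single-spin measure made in the original theorem. It also yields a lower bound on the mass gap that is linear in $h$ as $h\searrow0$, and tree decay of all Ursell functions.
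\end{abstract}

\section{Scope of This Note and Class of Models}

This note concerns the connected two-point function of a lattice ferromagnet with bounded $N$-component spins in a uniform magnetic field $h$. Fr\"ohlich and Rodr\'iguez \cite[Theorem~1]{FR15} proved that it decays exponentially for real $h\neq0$ under a condition (C1$'$) on the Laplace transform of the single-spin measure, and for all complex $h$ with $\Re h\neq0$ under a stronger condition (C1$''$). We prove the second conclusion, and hence the first, without either condition.

The general plan is due to Penrose and Lebowitz \cite{PL74} and is also that of \cite{GRS75,FR15}: establish decay at large fields, and let complex analysis carry it through the zero-free region. In \cite{FR15} the first step is performed on a vertical segment of the $h$-plane. The Gibbs weights are complex there. This is the reason for (C1$'$) and (C1$''$), and for the bulk of the proof, which consists of a polymer representation, a tree-graph inequality, estimates on activities and an appeal to the convergence theorem for cluster expansions. We apply the maximum principle in the variable $\arcsin(h/h_0)$ instead, so that decay is needed only on a real half-line $[h_0,\infty)$. There the Gibbs state is a probability measure in which each spin has small variance, and decay follows from differentiating one conditional expectation.

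The ingredients have the following antecedents. The a-priori bound in Lemma~\ref{L:bound}, and the idea of proving it with plane-wave fields, come from \cite{FR12,FR15}; we include a complete finite-volume proof. Our use of the maximum principle is an explicit case of the two-constants theorem \cite[Section~4.3]{Ra95}. Lemma~\ref{L:large} is an estimate of the kind known under Dobrushin's uniqueness condition \cite{Do70,Gr79,Ku82,Fo82}. Its direct proof below is related to the self-avoiding-walk bounds and recursions of \cite{Fi67,We06}.

Other methods cover special cases. For two-valued spins one can expand in the fugacity $e^{-2h}$, as in \cite{PL74} and, for related models, \cite{Re23,RT26}; a general single-spin measure offers no such variable. For real $h$ there are probabilistic proofs for the Ising model \cite{Ot20} and for the transverse correlations of $O(N)$ models \cite{LT20}.

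We turn to the models, which are those of \cite{FR15}. The spins $\varphi_x=(\varphi_x^1,\dots,\varphi_x^N)$, $x\in\mathbb{Z}^d$, take values in $\mathbb{R}^N$, $N\geq1$, with standard basis $\be_1,\dots,\be_N$. Their a-priori distribution is a finite positive measure $\mu_0$ such that
\begin{equation}\label{C1}\tag{C1}
\begin{gathered}
\mu_0\text{ is rotation invariant (even, if $N=1$) and has compact support,}\\
\int e^{hu^1}\,d\mu_0(u)\neq0\quad\text{for }\Re h\neq0.
\end{gathered}
\end{equation}
The couplings are real diagonal matrices $J_{xy}=J_{yx}=\operatorname{diag}(J^1_{xy},\dots,J^N_{xy})$, depending only on $x-y$, with $J_{xx}=0$. For some $r\geq1$, they satisfy
\begin{equation}\label{C2}\tag{C2}
J^1_{xy}\geq\sum_{k=2}^N|J^k_{xy}|,\qquad J_{xy}=0\ \text{ if }|x-y|\geq r.
\end{equation}
The inverse temperature is arbitrary and is absorbed into $J$ and $h$. We work on the torus $\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$, $L>2r$, with its Euclidean distance $|x-y|$. For fields $\bh_x\in\mathbb{C}^N$, the partition function is
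\begin{equation}\label{eq:Z}
Z_\Lambda(\bh)=\int\exp\Big(\sum_{\{x,y\}\subset\Lambda}\varphi_x\cdot J_{xy}\varphi_y+\sum_{x\in\Lambda}\bh_x\cdot\varphi_x\Big)\prod_{x\in\Lambda}d\mu_0(\varphi_x),
\end{equation}
and $\langle\,\cdot\,\rangle_{\Lambda,h}$ is the normalized average in the uniform field $\bh_x=h\be_1$. As in \cite{FR15}, the starting point is the Lee-Yang theorem: under \eqref{C1} and \eqref{C2},
\begin{equation}\label{LY}\tag{LY}
Z_\Lambda(\bh)\neq0\quad\text{if}\quad\Re h_x^1>\sum_{k=2}^N|h^k_x|\ \text{ for all }x\in\Lambda.
\end{equation}
This is due to Newman \cite{Ne74} for $N=1$ and to Lieb and Sokal \cite[Corollaries 4.4 and 5.5]{LS81} for $N\geq2$. It is stated in this form in \cite[Theorems 1 and 4]{FR12}.

If $\mu_0$ is concentrated at the origin, there is nothing to prove. Otherwise, after rescaling, we may assume that $\mu_0$ is a probability measure whose support lies in the closed unit ball $B\subset\mathbb{R}^N$ and contains $\be_1$. We write $\bar J=\sum_y\|J_{0y}\|$, with the operator norm, and $\HH=\{z\in\mathbb{C}:\Re z>0\}$. Constants may depend on $\mu_0$ and $J$, but never on $L$ or on lattice sites.

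\section{Exponential Clustering}\label{S:main}

Fix components $i,j\in\{1,\dots,N\}$ and set
\[
G_x(h)=\langle\varphi_0^i\,;\varphi_x^j\rangle_{\Lambda,h}
=\langle\varphi_0^i\varphi_x^j\rangle_{\Lambda,h}-\langle\varphi_0^i\rangle_{\Lambda,h}\langle\varphi_x^j\rangle_{\Lambda,h}.
\]
By \eqref{LY}, this function is analytic on $\HH$. Its limit as $L\to\infty$ is the two-point function $\langle\varphi_0^i\,;\varphi_x^j\rangle_h$ of \cite{FR15}, and the mass gap is
\[
m(h)=-\max_{i,j}\,\limsup_{|x|\to\infty}\frac1{|x|}\log|\langle\varphi_0^i\,;\varphi_x^j\rangle_h|.
\]
Our estimates are uniform in $L$, so they pass to the limit. The existence of the limit, known from \cite{FR12}, is recovered in Section~\ref{S:epi}.

\begin{thm}[Positivity of the mass gap]\label{T:main}
Assume \eqref{C1} and \eqref{C2}. There is a constant $h_0>0$ such that, for every $h\in\mathbb{C}$ with $\Re h\neq0$, all $L>2r$ and all $x\in\Lambda$,
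\begin{equation}\label{eq:main}
|\langle\varphi_0^i\,;\varphi_x^j\rangle_{\Lambda,h}|\leq c(h)\,e^{-\gamma(h)|x|},
\qquad\text{where }\ \gamma(h)=\frac{|\Re h|}{6r\sqrt{h_0^2+|h|^2}}
\end{equation}
and $c(h)<\infty$. In particular, $m(h)\geq\gamma(h)>0$.
\end{thm}

The proof interpolates between two estimates. The first gives no decay, but holds throughout $\HH$.

\begin{lem}[A-priori bound]\label{L:bound}
For every compact set $K\subset\HH$ there is a constant $c_0(K)$ such that $|G_x(z)|\leq c_0(K)$ for all $z\in K$ and $x\in\Lambda$.
\end{lem}

\begin{proof}
The discs $\{|z-R|<R\}$ increase to $\HH$ as $R\to\infty$, so we may choose $R,\delta>0$ with $|z-R|\leq R-3\delta$ on $K$. Given a wave vector $k\in\frac{2\pi}{L}\mathbb{Z}^d$, consider the fields
\[
\bh_y=z\,\be_1+s\,e^{-\ii k\cdot y}\be_i+t\,e^{\ii k\cdot y}\be_j,
\qquad |z-R|+|s|+|t|<R.
\]
On this ball in $\mathbb{C}^3$ we have $\Re z>|s|+|t|$. By \eqref{LY}, $f(z,s,t)=|\Lambda|^{-1}\log Z_\Lambda(\bh)$ has an analytic branch there that is real at the centre. The exponent in \eqref{eq:Z} has modulus at most $M|\Lambda|$, where $M=\bar J+2R$. Hence $\Re f\leq M$ and $f(R,0,0)\geq-M$.

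The Borel-Carath\'eodory inequality states that an analytic function $g$ on the unit disc with $g(0)=0$ and $\Re g\leq A$ obeys $|g(\zeta)|\leq2A|\zeta|/(1-|\zeta|)$. Applied on complex lines through the centre of the ball, it gives $|f(z,s,t)-f(R,0,0)|\leq4MR/\delta$ for $z\in K$ and $|s|,|t|\leq\delta$. By translation invariance and Cauchy's estimate,
\[
\Big|\sum_{x\in\Lambda}e^{\ii k\cdot x}G_x(z)\Big|=|\partial_s\partial_tf(z,0,0)|\leq\frac{4MR}{\delta^3}.
\]
Fourier inversion is an average over $k$, so $G_x(z)$ obeys the same bound.
\end{proof}

The second estimate gives decay, but only for large real fields. It is proved in Section~\ref{S:pin}.

\begin{lem}[Large real fields]\label{L:large}
There is a constant $h_0>0$ such that $|G_x(h)|\leq e^{-|x|/r}$ for all real $h\geq h_0$ and all $x\in\Lambda$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:main}]
The symmetry $\varphi\to-\varphi$ lets us assume that $h\in\HH$. The function
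\[
\sin(a+\ii b)=\sin a\cosh b+\ii\cos a\sinh b
\]
maps the strip $0<a\leq\pi/2$ onto $\HH$, and the line $a=\pi/2$ onto $[1,\infty)$. Write $h=h_0\sin(a+\ii b)$ with $0<a\leq\pi/2$ and $b\in\mathbb{R}$, and put $z(w)=h_0\sin(w+\ii b)$. Then $z(\cdot)$ maps the rectangle
\[
Q=\{w\in\mathbb{C}:\ a/2\leq\Re w\leq\pi/2,\ |\Im w|\leq\pi/2\}
\]
onto a compact set $K\subset\HH$, and the right side of $Q$ into $[h_0,\infty)$. On $Q$, consider the analytic function
\[
\Psi(w)=G_x(z(w))\,\exp\Big(\frac{|x|}{3r}\,\sinh\big(w-\tfrac a2\big)\Big).
\]
The real part of $\sinh(w-a/2)$ is $\sinh(\Re w-a/2)\cos(\Im w)$. It vanishes on the left, top and bottom sides of $Q$, so $|\Psi|\leq c_0(K)$ there by Lemma~\ref{L:bound}. On the right side it is at most $\sinh(\pi/2)<3$, so $|\Psi|\leq1$ there by Lemma~\ref{L:large}. The maximum principle gives $|\Psi(a)|\leq c(h):=\max\{c_0(K),1\}$. Since $z(a)=h$ and $\sinh(a/2)\geq a/2$, it follows that
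\[
|G_x(h)|\leq c(h)\,e^{-a|x|/(6r)}.
\]
This is exponential decay. The rate in \eqref{eq:main} follows from $a\geq\sin a=\Re h/(h_0\cosh b)$ and $h_0^2+|h|^2=h_0^2(\cosh^2b+\sin^2a)$.
\end{proof}

The formula for $\gamma(h)$ contains the mean-field bound of \cite{PL74,FR15} on the divergence of the correlation length as $h\to0$.

\begin{corollary}[Linear lower bound]
Under \eqref{C1} and \eqref{C2}, the ratio $m(h)/|\Re h|$ is bounded away from zero on every bounded subset of $\{\Re h\neq0\}$.
\end{corollary}

\section{Conditioning on One Spin}\label{S:pin}

In this section $h$ is real. A \emph{pinned state} is a probability measure obtained from $\langle\,\cdot\,\rangle_{\Lambda,h}$ by replacing $\mu_0$, at each site of some subset of $\Lambda$, by a point mass somewhere in $B$, and normalizing. The subset may be empty. If the site $x$ is not pinned in the state $P$, we write $P^{x,u}$ for the state in which $\varphi_x$ is also pinned, at $u\in B$. It is the conditional law of $P$ given $\varphi_x=u$. For a scalar function $g$, the covariance $\Cov_P(g,\varphi_x)$ is a vector in $\mathbb{R}^N$.

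\begin{proof}[Proof of Lemma \ref{L:large}]
We first bound the variance of a spin. Let $\nu_h$ be the probability measure proportional to $e^{hu^1}d\mu_0(u)$. Given all the other spins, an unpinned spin has a law proportional to $e^{v\cdot u}d\nu_h(u)$ with $|v|\leq\bar J$. Its density with respect to $\nu_h$ is at most $e^{2\bar J}$. So, with $\bar u=E_P[\varphi_x]\in B$,
\[
E_P|\varphi_x-\bar u|^2\leq E_P|\varphi_x-\be_1|^2\leq e^{2\bar J}\int|u-\be_1|^2\,d\nu_h(u)=:\varepsilon(h).
\]
As $h\to\infty$, the measure $\nu_h$ concentrates at $\be_1$, the unique maximizer of $u^1$ on the compact support of $\mu_0$. Thus $\varepsilon(h)\to0$. We choose $h_0>0$ such that $e\bar J\varepsilon(h)\leq\frac12$ for all $h\geq h_0$, and fix such an $h$. For every Lipschitz function $F:B\to\mathbb{R}$, the variance bound gives
\begin{equation}\label{eq:lip}
|\Cov_P(F(\varphi_x),\varphi_x)|=\big|E_P\big[(F(\varphi_x)-F(\bar u))(\varphi_x-\bar u)\big]\big|\leq\varepsilon(h)\Lip F.
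\end{equation}

Now let $g=\varphi_0^i$ and $C(x)=\sup_P|\Cov_P(g,\varphi_x)|\leq1$, where the supremum runs over all pinned states. We claim that
\begin{equation}\label{eq:rec}
C(x)\leq\bar J\varepsilon(h)\max_{|y-x|<r}C(y)\qquad\text{for }x\neq0.
\end{equation}
If $x$ is pinned in $P$, the covariance vanishes. If not, it equals $\Cov_P(F(\varphi_x),\varphi_x)$, where $F(u)=E_{P^{x,u}}[g]$. The law of the other spins under $P^{x,u}$ depends on $u$ only through the weight $\exp(u\cdot\sum_yJ_{xy}\varphi_y)$. Therefore
\begin{equation}\label{eq:grad}
\nabla F(u)=\sum_yJ_{xy}\Cov_{P^{x,u}}(g,\varphi_y).
\end{equation}
As $P^{x,u}$ is again a pinned state and $B$ is convex, $\Lip F\leq\bar J\max_{|y-x|<r}C(y)$. Together with \eqref{eq:lip}, this proves \eqref{eq:rec}.

Finally, let $A=\max_{x\in\Lambda}e^{|x|/r}C(x)$. By \eqref{eq:rec}, $e^{|x|/r}C(x)\leq e\bar J\varepsilon(h)A\leq A/2$ for every $x\neq0$. Hence $A=C(0)\leq1$, and $|G_x(h)|\leq C(x)\leq e^{-|x|/r}$.
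\end{proof}

The proof of Theorem~\ref{T:main} is now complete.

\section{Epilogue}\label{S:epi}

We end with some complements, none of which was used above. The first is the extension to higher Ursell functions; compare \cite[Theorem 1bis]{FR15}. Let $\ell(x_1,\dots,x_n)$ be the length of a shortest tree with vertices $x_1,\dots,x_n$.

\begin{thmbis}[Tree decay]
Assume \eqref{C1} and \eqref{C2}. For $\Re h\neq0$ and $n\geq2$, uniformly in $L$,
\[
|\langle\varphi^{i_1}_{x_1};\dots;\varphi^{i_n}_{x_n}\rangle_{\Lambda,h}|\leq c(h,n)\,e^{-\frac12\gamma(h)\,\ell(x_1,\dots,x_n)}.
\]
\end{thmbis}

\begin{proof}
Let $\tau(x_1,\dots,x_n)$ be the length of a shortest tree through these points when additional vertices in $\Lambda$ are allowed. Walking around such a tree shows that $\ell\leq2\tau$. Moving one point a distance less than $r$ changes $\tau$ by at most $r$, and $\tau$ is subadditive for sets having a point in common. It suffices to extend the two lemmas, with $\tau$ in place of $|x|$ and with prefactors depending on $n$. The proof of Theorem~\ref{T:main} then applies unchanged.

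For Lemma~\ref{L:bound}, use the fields $\bh_y=z\be_1+\sum_{p=1}^ns_pe^{\ii k_p\cdot y}\be_{i_p}$ with $k_1+\dots+k_n=0$, and replace $3\delta$ by $(n+1)\delta$. The derivative $\partial_{s_1}\cdots\partial_{s_n}f$ at $s=0$ is bounded by $4MR/\delta^{n+1}$, and it is the Fourier transform of the Ursell function in the variables $x_2-x_1,\dots,x_n-x_1$.

For Lemma~\ref{L:large}, let $h\geq h_0$, write $\kappa_P$ for joint cumulants in a pinned state $P$, and put
\[
A_n=\sup\,e^{\tau(x_1,\dots,x_{n-1},x)/r}\,\big|\kappa_P(\varphi^{i_1}_{x_1},\dots,\varphi^{i_{n-1}}_{x_{n-1}},\varphi_x)\big|.
\]
The supremum is over pinned states, sites and components, and it is finite because $\Lambda$ is. We bound it independently of $L$ and $h$ by induction on $n$. Section~\ref{S:pin} gives $A_2\leq1$, so let $n\geq3$. We may assume that $x$ is not pinned.

For a non-empty set $I\subset\{1,\dots,n-1\}$, let $F_I(u)$ be the joint cumulant of $(\varphi^{i_p}_{x_p})_{p\in I}$ under $P^{x,u}$, and write $x_I=(x_p)_{p\in I}$. The law of total cumulance \cite{Br69} expresses a joint cumulant as the sum, over partitions of its arguments, of the joint cumulant of the conditional cumulants of the blocks. We condition on $\varphi_x$. Since $\varphi_x$ is then constant, it must form a block by itself, and
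\begin{equation}\label{eq:total}
\kappa_P(\varphi^{i_1}_{x_1},\dots,\varphi^{i_{n-1}}_{x_{n-1}},\varphi_x)
=\sum_{\{I_1,\dots,I_q\}}\kappa_P\big(F_{I_1}(\varphi_x),\dots,F_{I_q}(\varphi_x),\varphi_x\big),
\end{equation}
where the sum is over partitions of $\{1,\dots,n-1\}$. If $x$ is not among the sites $x_I$, then differentiating $F_I$ adds the argument $\sum_yJ_{xy}\varphi_y$ to the cumulant, as in \eqref{eq:grad}. Hence
\begin{equation}\label{eq:lipI}
\Lip F_I\leq e\bar JA_{|I|+1}\,e^{-\tau(x_I,x)/r}.
\end{equation}
If $x$ is among these sites, then either $|I|\geq2$ and $F_I=0$, or $|I|=1$ and $F_I$ is a coordinate of $u$. In the last case \eqref{eq:lipI} holds with prefactor $1$.

By \eqref{eq:lip} and \eqref{eq:lipI}, the term with $q=1$ in \eqref{eq:total} has norm at most $\frac12A_ne^{-\tau/r}$, where $\tau=\tau(x_1,\dots,x_{n-1},x)$. In a term with $q\geq2$ we may replace each $F_I$ by $F_I-F_I(0)$, so its norm is at most $c(n)\Lip F_{I_1}\cdots\Lip F_{I_q}$. Here every block has $|I|+1<n$. By the induction hypothesis and the subadditivity of $\tau$, these terms add up to at most $c'(n)e^{-\tau/r}$. Thus $A_n\leq\frac12A_n+c'(n)$, and $A_n\leq2c'(n)$.
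\end{proof}

The same estimates show that the limit $L\to\infty$ exists. Let $g$ be a monomial in the spins of a finite set $X$, and let $h\geq h_0$. The proof of \eqref{eq:rec} applies at every $x\notin X$, so $|\Cov_P(g,\varphi_y)|\leq e^{-\operatorname{dist}(y,X)/r}$ in all pinned states. Condition on the spins outside a large cube $[-\rho,\rho]^d$. For all large $L$, the conditional expectation of $g$ is one and the same function of $O(\rho^{d-1})$ spins, and by \eqref{eq:grad} its oscillation is $O(\rho^{d-1}e^{-\rho/r})$. Hence $\langle g\rangle_{\Lambda,h}$ is a Cauchy sequence in $L$. The Ursell functions therefore converge on $[h_0,\infty)$. Being locally uniformly bounded, they converge on all of $\HH$ by Vitali's theorem. A similar continuation from large real fields is used in \cite{Qi26} to identify limits in the Heisenberg model.

Finally, the inequality in \eqref{C2} and the condition on the Laplace transform in \eqref{C1} entered only through \eqref{LY}. All our results therefore hold for the classical Heisenberg model ($N=3$, $\mu_0$ uniform on $S^2$) with finite-range couplings satisfying $J^1_{xy}\geq\max\{|J^2_{xy}|,|J^3_{xy}|\}$, for which \eqref{LY} is \cite[Proposition~6]{FR12}. Section~\ref{S:pin} relies on conditional probabilities, so we make no claim about the quantum systems mentioned at the end of \cite{FR15}.

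\begin{thebibliography}{99}
\small

\bibitem{Br69} D.~R. Brillinger. The calculation of cumulants via conditioning. \emph{Ann. Inst. Statist. Math.} 21 (1969), 215--218.

\bibitem{Do70} R.~L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} 15 (1970), 458--486.

\bibitem{Fi67} M.~E. Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. \emph{Phys. Rev.} 162 (1967), 480--485.

\bibitem{Fo82} H. F\"ollmer. A covariance estimate for Gibbs measures. \emph{J. Funct. Anal.} 46 (1982), 387--395.

\bibitem{FR12} J. Fr\"ohlich and P.-F. Rodr\'iguez. Some applications of the Lee-Yang theorem. \emph{J. Math. Phys.} 53 (2012), 095218. Numbering as in arXiv:1205.6643.

\bibitem{FR15} J. Fr\"ohlich and P.-F. Rodr\'iguez. On cluster properties of classical ferromagnets in an external magnetic field. arXiv:1512.05707 (2015).

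\bibitem{Gr79} L. Gross. Decay of correlations in classical lattice models at high temperature. \emph{Commun. Math. Phys.} 68 (1979), 9--27.

\bibitem{GRS75} F. Guerra, L. Rosen and B. Simon. Correlation inequalities and the mass gap in $P(\phi)_2$. III. Mass gap for a class of strongly coupled theories with nonzero external field. \emph{Commun. Math. Phys.} 41 (1975), 19--32.

\bibitem{Ku82} H. K\"unsch. Decay of correlations under Dobrushin's uniqueness condition and its applications. \emph{Commun. Math. Phys.} 84 (1982), 207--222.

\bibitem{LT20} B. Lees and L. Taggi. Exponential decay of transverse correlations for $O(N)$ spin systems and related models. arXiv:2006.06654 (2020).

\bibitem{LS81} E.~H. Lieb and A.~D. Sokal. A general Lee-Yang theorem for one-component and multicomponent ferromagnets. \emph{Commun. Math. Phys.} 80 (1981), 153--179.

\bibitem{Ne74} C.~M. Newman. Zeros of the partition function for generalized Ising systems. \emph{Comm. Pure Appl. Math.} 27 (1974), 143--159.

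\bibitem{Ot20} S. Ott. Weak mixing and analyticity of the pressure in the Ising model. \emph{Commun. Math. Phys.} 377 (2020), 675--696.

\bibitem{PL74} O. Penrose and J.~L. Lebowitz. On the exponential decay of correlation functions. \emph{Commun. Math. Phys.} 39 (1974), 165--184.

\bibitem{Qi26} Z. Qiu. Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and $O(N)$. arXiv:2611.35889 (2026).

\bibitem{Ra95} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{RT26} C. Rayudu and J. Takahashi. Spectral gap of Lee-Yang Hamiltonians. arXiv:2607.10765 (2026).

\bibitem{Re23} G. Regts. Absence of zeros implies strong spatial mixing. \emph{Probab. Theory Related Fields} 186 (2023), 621--641.

\bibitem{We06} D. Weitz. Counting independent sets up to the tree threshold. \emph{Proc. 38th ACM Symposium on Theory of Computing} (2006), 140--149.

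\end{thebibliography}

\end{document}
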